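\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\done}{\hfill $\Box$ }
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}

\begin{document}

\title{Planar and Bent Monomials over Finite Fields of Large Prime Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Up to equivalence, the Coulter-Matthews monomials in characteristic 3 are the only known planar functions that are not quadratic. The Dembowski-Ostrom conjecture for monomials asserts that every planar monomial in characteristic $p>3$ is quadratic. In this paper, we prove this conjecture over $\F_{p^n}$ for every prime $p\geq 11$ and every $n$ whose prime factors all exceed a constant $L(p)$. In particular, it holds in all sufficiently large prime degrees. Over the same fields, every monomial bent function $Tr(ax^d)$ is quadratic. Neither weak regularity nor a bound on $d$ is assumed, and there are no exceptional exponents.
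\end{abstract}

\section{Introduction}\label{sec_intro}

Bent functions were introduced by Rothaus \cite{Rothaus76} and carried over to odd characteristic by Kumar, Scholtz and Welch \cite{KSW85}. Let $p$ be an odd prime, $q=p^n$ and $\zeta=e^{2\pi\sqrt{-1}/p}$, and let $Tr$ be the trace from $\F_q$ to $\F_p$. A function $f:\F_q\rightarrow\F_p$ is bent if
$$\Big|\sum_{x\in\F_q}\zeta^{f(x)-Tr(\lambda x)}\Big|^2=q\quad\mbox{for all }\lambda\in\F_q.$$
A function $F:\F_q\rightarrow\F_q$ is planar if $F(x+a)-F(x)$ permutes $\F_q$ for every $a\neq0$, or equivalently if $Tr(aF(x))$ is bent for every $a\neq 0$. Dembowski and Ostrom \cite{DO68} used planar functions to construct projective planes, and asked whether they are all quadratic.

In 1997, Coulter and Matthews \cite{CM97} answered this question negatively: $x^{(3^k+1)/2}$ is planar over $\F_{3^n}$ when $\gcd(k,2n)=1$. The resulting bent functions are weakly regular \cite{HHKWX09}. Their duals were computed by Hu, Zhang and Shao \cite{HZS17} and by Hu, Yang and Tang \cite{HYT17}, by finding the integers $j$ for which the digit sums of $j$ and $-jd$ have a nearly minimal total. A basic question behind this work is whether other exponents behave in the same way. The Dembowski-Ostrom conjecture for monomials says that for $p>3$ they do not: if $x^d$ is planar over $\F_q$, then $d\equiv p^a+p^b\pmod{q-1}$ for some $a,b$.

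The conjecture is known for $n\leq4$ \cite{Johnson87,Coulter06,BCV22,CL12}, and small fields have been searched by computer \cite{BF22}. In 2015, Zieve \cite{Zieve15} proved it for $q\geq(d-1)^4$. The work closest to ours is that of Beierle and Beyne \cite{BB25}. They derived a digit-sum inequality from Stickelberger's theorem, settled the case $n=2^k$, $p>5$ by climbing through subfields, and proposed a conjecture on digit sums that would settle all $p>5$. In prime degree there is no intermediate field, and to our knowledge no published result covers all exponents for a fixed $p$ and infinitely many odd $n$.

In this paper, we prove the conjecture for every $p\geq11$ and every $n$ without prime factors below a constant $L(p)$ (Theorem \ref{thm_main}). For these fields, we show that the digit-sum inequality and the congruence $d\equiv2\pmod{p-1}$ already force $d\equiv p^a+p^b$. As a consequence, all monomial bent functions over these fields are quadratic. The primes $p\leq7$ and the degrees with a small prime factor are not treated.

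The proof has two main parts. First, a random choice of $j$ shows that $d$ satisfies a relation $Bd\equiv A$ in which $A$ and $B$ are sums of boundedly many terms $\pm p^i$. The way we bias this choice is modelled on an argument of Barak {\em et al.} \cite{Barak15} for constraint satisfaction. Second, the relation turns $d$ into a unit of a ring $\Z_p[p^{1/r}]$. There the digits of $j$ can be chosen one at a time, and we classify the units for which no such choice violates the inequality. For rational exponents, the validity of the inequality over all extension fields is a criterion for finite monodromy, and Katz and Tiep \cite{KT25} studied that case with the classification of finite simple groups. Binary analogues were explored by Leander and Langevin \cite{LL08}. We use neither of these works.

The rest of the paper has five sections. Section \ref{sec_pre} fixes notation and collects background. Section \ref{sec_rel} produces the short relation. Section \ref{sec_crit} contains the $p$-adic classification. Section \ref{sec_main} proves the main theorem, and Section \ref{sec_con} describes what remains open.

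\section{Preliminaries}\label{sec_pre}

From now on, $p\geq11$ is fixed and $h=(p-1)/2$, so $h\geq5$. Implied constants may depend on $p$.

\subsection{Digit Sums and Planar Exponents}

Let $\wt(x)$ be the sum of the base-$p$ digits of the least nonnegative residue of $x$ modulo $q-1$. This function is subadditive and invariant under multiplication by $p$, and $\wt(x)+\wt(-x)=2hn$ for $x\not\equiv0$. We call $d$ {\em admissible} if $d\equiv2\pmod{p-1}$ and
\begin{equation}\label{eqn_adm}
\wt(j)+\wt(-jd)\geq hn\quad\mbox{for all }j\not\equiv0\pmod{q-1}.
\end{equation}

\begin{proposition}[\cite{Johnson87,BB25}]\label{prop_adm}
If $x^d$ is planar over $\F_q$, then $d$ is admissible.
\end{proposition}
{\bf Proof. }The restriction of $x^d$ to $\F_p$ is planar, so $d\equiv2\pmod{p-1}$ by \cite{Johnson87}. For $a\neq0$, the sum $U(a)=\sum_x\zeta^{Tr(ax^d+x)}$ satisfies $U(a)\overline{U(a)}=q$. Only one prime of $\mathbb{Q}(\zeta)$ lies over $p$, so $U(a)$ has $p$-adic valuation $n/2$. Let $\chi$ be the Teichm\"uller character. For $j\not\equiv0$, the sum $\sum_{a\neq0}U(a)\chi^{-j}(a)$ is the product of the Gauss sums of $\chi^{-j}$ and $\chi^{jd}$. By Stickelberger's theorem, its valuation is $(\wt(j)+\wt(-jd))/(p-1)$.\done

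\begin{proposition}\label{prop_bent}
If $n$ is odd and $Tr(ax^d)$ is bent for some $a$, then $x^d$ is planar.
\end{proposition}
{\bf Proof. }By \cite{KSW85}, $\sum_x\zeta^{Tr(ax^d)}$ is $\pm p^{(n-1)/2}\zeta^c$ times the quadratic Gauss sum of $\F_p$, for some $c$. So the value $i$ is taken $p^{n-1}\pm\left(\frac{i-c}{p}\right)p^{(n-1)/2}$ times. For $i\neq0$ this number is divisible by $e=\gcd(d,q-1)$, and both signs of the Legendre symbol occur. Hence $e\mid2$. Also $e\neq1$, since the sum is nonzero. As $n$ is odd, every element of $\F_q^*$ has the form $\lambda ay^d$ with $\lambda\in\F_p^*$. Thus all components of $x^d$ are bent.\done

For real $y$, let $\{y\}^*$ be its representative modulo 1 in $(0,1]$. This function is upper semicontinuous. Put $W(x)=\sum_{i\in\Z/n}\{p^ix/(q-1)\}^*$. Then $W(x)=\wt(x)/(p-1)$ for $x\not\equiv0$, and $W(0)=n$. So (\ref{eqn_adm}) gives
\begin{equation}\label{eqn_W}
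W(j)+W(-jd)\geq\frac{\wt(j)}{p-1}+W(-jd)\geq\frac n2\quad\mbox{for all }j.
\end{equation}
If $x=\sum_{i\in\Z/n}f(i)p^i$ with arbitrary integers $f(i)$, then
\begin{equation}\label{eqn_Wf}
W(x)=\sum_{i\in\Z/n}\Big\{\sum_{s\geq1}f(i-s)p^{-s}\Big\}^*.
\end{equation}

\subsection{Signed Weights}

Let $\|x\|$ be the least number of terms $\pm p^i$ with sum $x$ modulo $q-1$. It is subadditive and submultiplicative. Put $\chi_x(y)=e^{2\pi\sqrt{-1}xy/(q-1)}$.

\begin{lemma}\label{lem_norm}
1) Both $\sum_{i\in\Z/n}|\chi_{p^i}(x)-1|$ and $\sum_{i\in\Z/n}|\chi_{p^i}(x)-1|^2$ lie between two positive constant multiples of $\|x\|$.

2) If at most $p-2$ terms $\pm p^i$ have sum $0$ modulo $q-1$, then they cancel in pairs.
\end{lemma}
{\bf Proof. }1) The first sum is subadditive in $x$ and is $O(1)$ for $x=\pm p^i$. The second is at most twice the first. Let $\xi_i\in[-1/2,1/2]$ represent $p^ix/(q-1)$ modulo 1. The integers $c_i=p\xi_i-\xi_{i+1}$ satisfy $\sum_{i<n}c_ip^{n-1-i}\equiv x$. Hence $\|x\|\leq\sum c_i^2\leq(p+1)^2\sum\xi_i^2$, which is at most a constant times the second sum.

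2) With exponents in $[0,n)$, the sum has absolute value less than $q-1$, so it is the integer $0$. Its lowest nonzero net coefficient would be divisible by $p$.\done

\begin{lemma}\label{lem_gcd}
Fix $K$. If $0<\|B\|\leq K$ and the least prime factor of $n$ tends to infinity, then $\gcd(B,q-1)=q^{o(1)}$.
\end{lemma}
{\bf Proof. }Write $B=\sum\pm p^{b_v}$ and fix an integer $Q$. By Dirichlet's theorem, there is $1\leq l\leq Q^K$ such that each $lb_v$ is within $n/Q$ of a multiple of $n$. Eventually $ll'\equiv1\pmod n$ for some $l'$. The homomorphism $\Z[p^{1/l}]\rightarrow\Z/(q-1)$ with $p^{1/l}\mapsto p^{l'}$ sends some $\alpha=\sum\pm p^{\beta_v/l}$, with $0\leq\beta_v\leq2n/Q$, to a unit multiple of $B$. The norm of $\alpha$ is a nonzero integer divisible by $\alpha$, so it is divisible by $\gcd(B,q-1)$. Its absolute value is at most $K^lp^{2n/Q}$.\done

\section{A Short Relation for Admissible Exponents}\label{sec_rel}

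We use the following majorant of Vaaler \cite{Vaaler85}. For each $H\geq1$, there are numbers $c_m=\sqrt{-1}/(2\pi m)+O(1/H)$ such that, for all real $y$,
\begin{equation}\label{eqn_vaaler}
\{y\}^*-\frac12\leq\frac1{2H+2}+2\,\mathrm{Re}\sum_{m=1}^Hc_me^{2\pi\sqrt{-1}my}.
\end{equation}

\begin{theorem}\label{thm_rel}
There is a constant $K_0=K_0(p)$ such that, for every $n$ and every admissible $d$, some $B$ satisfies $0<\|B\|\leq K_0$ and $\|Bd\|\leq K_0$.
\end{theorem}
{\bf Proof. }Let $K\geq8$ be a constant to be chosen at the end. The implied constants will not depend on $K$. Put $w_0=\min\{\|xd\|:0<\|x\|\leq K\}$, so $w_0\leq pn$. We suppose that $w_0$ is large in terms of $p$ and $K$, and construct a random $j$ that violates (\ref{eqn_W}) on average.

1) {\em The scale.} Let $w$ be the minimum of $\|xd\|$ over the $x$ with $0<\|x\|\leq K$ and the integers $1\leq x\leq2w_0^{0.9}$. Let $B$ attain it. An integer $x$ in the latter range is less than $n$. If it is prime to $p$, it divides $p^l-1$ for some $1\leq l\leq x$, and so
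$$w_0\leq\|(p^l-1)d\|\leq pl\,\|xd\|.$$
Hence $w\geq w_0^{0.1}/(2p)$ and $\|B\|=O(\log w)$. Put $H=\lfloor w^{0.9}\rfloor$, and call $x$ {\em null} if $\|xd\|\leq w/10$. A signed sum $x$ of at most four null residues has $\|xd\|<w$. Therefore
\begin{equation}\label{eqn_null}
\mbox{such an $x$ is not in }[1,2H],\mbox{ and it is $0$ if }\|x\|\leq K.
\end{equation}

2) {\em The random choice.} Write $B=B^+-B^-$ with $\wt(B^\pm)\leq\|B\|$. For $i\in\Z/n$, let $N_i$ be independent Poisson variables of mean $\lambda=C(\log w)/w$. Let $\cS\subseteq\Z/n$ contain each element independently with probability $1/w$. Put
$$j^0=\sum_iN_ip^i+B^-\sum_{i\in\cS}p^i,\qquad y=-j^0d.$$
By Lemma \ref{lem_norm}, for a suitable constant $C$ and every $x$ that is not null,
\begin{equation}\label{eqn_decay}
|\E(\chi_x(y)\mid\cS)|=\exp\Big(-\frac\lambda2\sum_i|\chi_{p^i}(xd)-1|^2\Big)\leq w^{-20}.
\end{equation}
Put $D=-Bd$, $\alpha_s=\chi_{p^s}(D)-1$ and $V=\sum_s|\alpha_s|^2$. Then $V$ and $\sum_s|\alpha_s|$ have order $w$. Let $\eta=w^{-1/3}$ and
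$$X_i=V^{-1/2}\,\mathrm{Im}\sum_s\alpha_{s+i}\chi_{p^s}(y),\qquad Y_i=(1+X_i)^2,\qquad g_i=\min(1,\eta Y_i).$$
For each $i\in\cS$ independently, add $Bp^i$ to $j^0$ with probability $g_i$. Call the result $j$, and put $y'=-jd$. Each addition replaces $B^-p^i$ by $B^+p^i$, so $\E\,\wt(j)=O(n(\log w)/w)$. The law of $y'$ is invariant under multiplication by $p$.

3) {\em Products of the $X_i$.} Expand a product $P$ of $l\leq6$ factors $X_i$ in the characters $\chi_x(y)$. The absolute values of the coefficients have sum $O(w^3)$. By Lemma \ref{lem_norm}, the terms contributing to $x=0$ cancel in pairs, so the constant coefficient is $O(1)$ by the Cauchy-Schwarz inequality. Hence $\E(P\mid\cS)=O(1)$ by (\ref{eqn_null}) and (\ref{eqn_decay}).

If $l\leq4$ and $x\neq0$, the same lemma shows that $x$ prescribes the uncancelled terms $\pm p^s$. Each of them contributes a factor $O(w^{-1/2})$. So the coefficient of $\chi_x$ is $O(w^{-1/2})$, and it is $O(w^{-1})$ if $l=2$.

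4) {\em Fourier coefficients of $y'$.} Let $1\leq m\leq H$ and $\beta_i=\chi_m(p^iD)-1$. Then $\sum_i|\beta_i|=O(w\log2m)$ and
$$\E(\chi_m(y')\mid y,\cS)=\chi_m(y)\prod_{i\in\cS}(1+g_i\beta_i).$$
All factors have modulus at most 1. So the product differs from its expansion to second order by at most the sum of the absolute values of the third-order terms. Also $0\leq\eta Y_i-g_i\leq(\eta Y_i)^l$ for $l=2,3$. Using 3), we get
$$\E\chi_m(y')=\E\Big[\chi_m(y)\Big(1+\eta\sum_{i\in\cS}\beta_iY_i+\eta^2\sum_{\{i,i'\}\subseteq\cS}\beta_i\beta_{i'}Y_iY_{i'}\Big)\Big]+O\Big(\frac{\log^3w}{w}\Big).$$
By (\ref{eqn_null}), there is at most one $\xi_m$ such that $\|\xi_m\|\leq4$ and $m+\xi_m$ is null, and it is nonzero. By (\ref{eqn_decay}), only the coefficient of $\chi_{\xi_m}$ in the inner bracket matters. By 3), every term except $2\eta\sum\beta_iX_i$ contributes $O(w^{-1}\log^3w)$.

The term $2\eta\sum\beta_iX_i$ matters only if $m$ belongs to $\cM=\{m\leq H:\|\xi_m\|=1\}$. Its contribution is then $O(w^{-5/6}\log2m)$. If $m=p^s$, then $\xi_m=-m$ and $\beta_i=\alpha_{s+i}$, and the contribution is $\sqrt{-1}\,\eta\sqrt V/w$, up to the same error as before.

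5) {\em Conclusion.} Suppose that $m_1+m_2=m_3+m_4$ in $\cM$. By (\ref{eqn_null}), $\xi_{m_1}+\xi_{m_2}-\xi_{m_3}-\xi_{m_4}=0$, so these four terms cancel in pairs. By (\ref{eqn_null}) again, $\xi_{m_1}\neq-\xi_{m_2}$, and $m_1$ equals $m_3$ or $m_4$. Thus $\cM$ is a Sidon set and has $O(\sqrt x)$ elements up to $x$. Moreover, if $m\in\cM$ is not a power of $p$, then $m+\xi_m\neq0$, so $m\geq\|m\|\geq K$. Now (\ref{eqn_vaaler}) gives a constant $c>0$, independent of $K$, such that
$$\frac{\E W(y')}n-\frac12\leq-cw^{-5/6}+O\Big(\frac{\log K}{\sqrt K}\,w^{-5/6}\Big)+O(w^{-0.9}).$$
For a suitable $K$ and large $w$, this contradicts (\ref{eqn_W}). Hence $w_0$ is bounded.\done

\section{Critical $p$-adic Exponents}\label{sec_crit}

Let $r\geq1$, $\rho^r=p$ and $\cO=\Z_p[\rho]$. Each $x\in\cO$ has a unique expansion $\sum_{i\geq0}x_i\rho^i$ with digits $0\leq x_i<p$. We call the indices $i$ {\em sites}. For a unit $\delta\in\cO$, put
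$$\omega=\frac1{1-\rho},\qquad\Lambda=\Z[\rho]+\delta\Z[\rho]+\Z(\delta-2)\omega.$$
Note that $(p-1)\omega\in\Z[\rho]$. The {\em excess} of a pair $(j,k)\in\cO^2$ at length $N$ is $\sum_{i<N}(j_i+k_i-h)$. We call $\delta$ {\em critical} if the following two conditions hold.
\begin{itemize}
\item[(H1)] There is a residue class $\cJ$ modulo a power of $\rho$ such that the excess of $(j,-\delta j)$ is bounded below, uniformly in $j\in\cJ$ and in the length.
\item[(H2)] If $\delta j+k\in\Lambda$ and $1\leq j_i,k_i\leq p-2$ for all large $i$, then the excess of $(j,k)$ is bounded below.
\end{itemize}
In this section $\delta$ is critical. A {\em path} is a pair $(j,k)$ with $j\in\cJ$ and $k=-\delta j$. A {\em prefix} consists of the digits of a path at the sites below some $N$, where $N$ is at least the number of digits prescribed by $\cJ$.

\subsection{The First Digit}

\begin{lemma}\label{lem_cong}
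1) If $\delta B_0(\rho)=A_0(\rho)$ for integer polynomials $A_0,B_0$, then $|2B_0(1)-A_0(1)|\notin\{1,2,3\}$.

2) No path has $(j_i,k_i)=(h-1,1)$ for all large $i$.

3) No path has $j_i+k_i=h$ and $k_i\geq3$ for all large $i$.
\end{lemma}
{\bf Proof. }If $v\omega\in\Lambda$ for some $v\in\{1,2,3\}$, then $(\omega,\omega)$ or $(\omega,2\omega)$ violates (H2). In 1), we would have $(2B_0(1)-A_0(1))\omega\in\Lambda$. In 2), we would have $(2h-1)\omega\in\Lambda$, and hence $\omega\in\Lambda$. In 3), the pair with digits $(j_i+1,k_i-2)$ at large sites would violate (H2).\done

Suppose that $\delta_0\neq1$. A prefix of length $i$ may be extended by any digits with $\delta_0j_i+k_i\equiv c_i\pmod p$, where $c_i$ is determined by the prefix. The $p$ possible sums $j_i+k_i$ are distinct modulo $p$ and have mean $2h$, so the least of them is at most $h$. We call this choice {\em greedy}, and call $h-j_i-k_i$ its {\em gain}.

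By (H1), some prefix has minimal excess. We fix one, and count sites and excess from its end. Then every continuation has nonnegative excess at every length. In particular, the continuation that is always greedy has $j_i+k_i=h$ at every site. We call it the {\em base path}.

\begin{lemma}\label{lem_first}
We have $\delta_0\in\{1,2,p-1\}$.
\end{lemma}
{\bf Proof. }Let $\delta_0\neq1$. By Lemma \ref{lem_cong}, some greedy choice is $(h-b,b)$ with $b\leq2$. Choose $1\leq\sigma\leq p-2$ with $\sigma\delta_0\equiv-1\pmod p$. There are no integers $v,s$ with $-b\leq v<s\leq h-b$ and $s\equiv-\sigma v$, since $(h-b-s,b+v)$ would be a better choice. But such a pair $(v,s)$ exists in each of the following cases:
\begin{itemize}
\item $(1,p-\sigma)$ if $\sigma>h+b$;
\item $(-1,\sigma)$ if $b\geq1$ and $\sigma\leq h-b$;
\item $(v,p-\sigma v)$ with $v=\lfloor h/\sigma\rfloor+1$, if $b=0$ and $2\leq\sigma\leq h-2$, because $\sigma+h/\sigma<h$;
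\item $(2,3)$ if $\sigma=h-1$;
\item $(3,h-1)$ if $b=1$ and $\sigma=h+1$;
\item $(-2,2\sigma-p)$ if $b=2$ and $\sigma\in\{h+1,h+2\}$.
\end{itemize}
Only $\sigma=1$ and $\sigma=h$ remain.\done

\subsection{The Case of $\delta_0=2$}

\begin{lemma}\label{lem_two}
If $\delta_0=2$, then $\delta=2$.
\end{lemma}
{\bf Proof. }Put $\gamma_i=h-j_i$ and $\epsilon_i=j_i+k_i-h$, so that $k_i=\gamma_i+\epsilon_i$. Let $u=1/(\delta-1)$, so $u_0=1$. The equation of a continuation becomes
$$\sum\gamma_i\rho^i=J+u\sum\epsilon_i\rho^i$$
for a fixed $J\in\cO$. Suppose that $\gamma_0,\ldots,\gamma_{i-1}$ lie in $[0,h]$, and let $\xi$ be the digit of $J+u\sum_{l<i}\epsilon_l\rho^l$ at $i$. Then the greedy step is $\epsilon_i=-\lfloor\xi/2\rfloor$, $\gamma_i=\lceil\xi/2\rceil$. Hence $J$ has only digits 0 and 1. By Lemma \ref{lem_cong}, infinitely many of them are 0. We deduce:
\begin{itemize}
\item[$(*)$] Let $\epsilon$ be an integer polynomial in $\rho$ of degree less than $N$. If the digits of $u\epsilon$ satisfy $|\epsilon_i|\leq(u\epsilon)_i\leq h-1$ for $i<N$, then $(u\epsilon)_N\leq2\epsilon(1)+1$.
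\end{itemize}
Indeed, choose $a$ with $J_{a+N}=0$. Then $\rho^a\epsilon$ defines a continuation, because $u\rho^a\epsilon$ adds to $J$ without carries below $a+N$. The greedy step at $a+N$ gains $\lfloor(u\epsilon)_N/2\rfloor$, which cannot exceed $\epsilon(1)$.

Suppose that $u\neq1$. Let $t>0$ be least with $u_t\neq0$, and put $T=\rho^t$. Let $s\leq\infty$ be least with $u_s\geq2$. If $s$ is finite, then $u_s\leq3$ by $(*)$ with $\epsilon=1$.

1) Let $s=t$. Taking $\epsilon=2$ gives $u_t=2$. So $u(1-T)=1+T+\theta$, where $\theta$ has valuation greater than $t$. By $(*)$ with $\epsilon=1-T$ and $\epsilon=2(1-T)$, the first nonzero digit of $\theta$ and its double would both be at most 1. Hence $\theta=0$ and $\delta(1+T)=2$, contrary to Lemma \ref{lem_cong}.

2) Let $s>t$. In $(*)$, start with $\epsilon_0=2$ and continue greedily. Let $G$ be the set of sites below $s$ where there is a gain. Then $t\in G$ and $|G|\leq2$. By induction, the digit met at a site $0<i<s$ is
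$$2u_i-\sum_{g\in G,\ g<i}u_{i-g},$$
with no carry: this number lies in $[-2,2]$, and its residue is at most 3 by $(*)$. It follows that, below $s$, we have $u_i=1$ exactly on the monoid generated by $G$.

If $s=\infty$, put $g=\gcd G$. Then $B_0=u(1-\rho^g)$ is a polynomial with $B_0(1)=1$, and $\delta B_0=B_0+1-\rho^g$. This contradicts Lemma \ref{lem_cong}.

So $s$ is finite, and the digit met at $s$ is $2u_s-\sum_{g\in G}u_{s-g}\geq2$. By $(*)$, we get $G=\{t\}$, $u_s=2$ and $u_{s-t}=1$. Thus $s=lt$ with $l\geq2$, and $v=u(1-T)\equiv1+T^l\pmod{\rho^{s+1}}$. Take $\epsilon=(1-T)y$, where
$$y=y_0+y_1T+\sum_{2\leq i<l}T^i,\qquad(y_0,y_1)\in\{(1,1),(2,1),(2,2)\}.$$
Then $\epsilon(1)=0$, and $(*)$ shows that all digits of $u\epsilon=vy$ beyond $s$ are 0 or 1. Comparing $y_0=1$ with $y_0=2$, we see that $v$ has no nonzero digit strictly between $s$ and $s+t$. At $s+t$, the three residues $1+v_{s+t}$, $1+2v_{s+t}$ and $2+2v_{s+t}$ must all lie in $\{0,1\}$. This is impossible.

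Therefore $u=1$.\done

\subsection{The Case of $\delta_0=p-1$}

\begin{lemma}\label{lem_minus}
We have $\delta_0\neq p-1$.
\end{lemma}
{\bf Proof. }Suppose otherwise. The condition at site $i$ is $k_i-j_i\equiv c_i$, and the least sum is $|c_i|$, the absolute value of the balanced residue. So if the excess so far is $b$, then $c_i$ lies in $I_b=[h-b,h+1+b]$ modulo $p$. The base path has only the digits $(h,0)$ and $(0,h)$. By Lemma \ref{lem_cong}, $(h,0)$ occurs infinitely often, and $\nu=\delta+1$ is nonzero. Let $t$ be the valuation of $\nu$, and put $T=\rho^t$. We regard leading digits as balanced residues.

We use two operations. A {\em switch} replaces $(h,0)$ by $(0,h+1)$, at excess 1, and continues greedily. For the second operation, let $F,G$ be polynomials of degree less than $R$ with $\delta F+G\equiv\theta_R\rho^R\pmod{\rho^{R+1}}$. Add $a\rho^i(F,G)$ to a prefix of length $i+R$. If the digits stay in range, the result is a prefix, and $c_{i+R}$ changes by $-a\theta_R$.

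Taking $F=G=1$ and $a=1,2$ on the base path gives $c_{i+t}-a\nu_t\in I_{2a}$. Since $c_{i+t}\in I_0$, this forces $|\nu_t|\leq2$.

1) Let $\nu_t=\pm1$, and switch at $i$. At each site below $i+t$, the number $k-j$ changes by at most $p$. So these changes send a carry of absolute value at most 1 to the site $i+t$. The change $-h$ in $j_i$ contributes $\pm h$. The new residue therefore has $|c_{i+t}|\leq2$, so it is not in $I_1$. This is a contradiction.

2) Let $\nu_t=-2$. Choose $i$ with $j_{i+t}=h$, and take $(F,G)=(1-2T,1)$ and $a=0,1,2$. The excess remains 0. If $\delta F+G\neq0$, we obtain three distinct residues in $I_0$. Hence $\delta(1-2T)=-1$, contrary to Lemma \ref{lem_cong}.

3) Let $\nu_t=2$. By Lemma \ref{lem_cong}, $\theta=\delta+1-2T$ is nonzero. Let $R>t$ be its valuation, and take $(F,G)=(1,1-2T)$. If $k_{i+t}=h$ for some $i$, then $a=0,1,2$ again give three residues in $I_0$. So the base path has the digits $(h,0)$ at all sites from $t$ on. Fix $i\geq t$. After a switch at $i+t$, we can still use $a=0,1,2$. This gives a three-term progression with difference $\theta_R$ in $I_1$, so $\theta_R=\pm1$.

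Now switch at $i$ instead. At each site below $i+R$, the number $k-j$ increases by an amount in $[0,p]$. The digit $j$ changes by $0$, $-h$ or $-1$, and $-1$ occurs only at a gain. So the coefficients of $k-j+2Tj$ change by at most $p$, and the carry into $i+R$ has absolute value at most 1. The new residue $c_{i+R}$ is the sum of this carry, of $h+1\pm h$, and of $-2$ times the change in $j_{i+R-t}$. It lies in $[-2,2]$ if no gain has occurred, and in $[-2,4]$ in any case. But it must lie in $I_1$, and in $I_0$ after a gain. This is a contradiction.\done

\subsection{The Case of $\delta_0=1$}

By Lemma \ref{lem_cong}, $\nu=\delta-1$ is nonzero. Let $t$ be its valuation, and put $T=\rho^t$. Beyond the digits prescribed by $\cJ$, we use only paths with $e_i:=j_i+k_i\leq2h$. The $e_i$ are then the digits of $c-\nu j$ for a fixed $c\in\cO$. Thus a prefix of length $i$ determines the {\em window} $e_i,\ldots,e_{i+t-1}$. Any $j_i\in[0,e_i]$ may be chosen, and $e_{i+t}$ is congruent to a constant minus $\nu_tj_i$.

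A {\em line} is a class of sites modulo $t$. It is {\em extreme} if its entry in the window is $0$ or $2h$. A site is {\em full} if $e_i=2h$. Put
$$m_i=2h-e_i,\qquad\Delta_i=e_i+e_{i+t}-2h.$$
The sum of the $\Delta_i$ is twice the excess plus $O(1)$, so it is bounded below. A prefix is {\em optimal} if it minimizes this sum, and we count the sum from the end of such a prefix.

In this subsection, the {\em greedy} step is the one that minimizes $\Delta_i$, and $-\Delta_i$ is its {\em gain}. There are $e_i+1$ options for $e_{i+t}$. So the gain is nonnegative, and it is zero only if the options form the interval $[m_i,2h]$.

\begin{lemma}\label{lem_nu}
We have $\nu_t\equiv\pm1\pmod p$.
\end{lemma}
{\bf Proof. }Otherwise, the options do not form an interval when $1\leq e_i\leq p-3$, so every such site gives a gain. The greedy continuation of an optimal prefix has no gains, so it alternates between $0$ and $2h$ on each line. At a full site, choose $e_{i+t}=1$, which has $\Delta_i=1$, and continue greedily. There is a gain at $i+t$, necessarily equal to 1. Then $e_{i+2t}=p-3$, and a second gain makes the sum negative.\done

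Condition (H1) also holds for $1/\delta$, with $j$ and $k$ exchanged, and this exchange reverses the sign of $\nu_t$. The next three lemmas use only (H1), and in them we assume that $\nu_t=1$.

A prefix of length $i$ now determines $\kappa_i\in[0,2h]$ such that $\Delta_i\equiv k_i-\kappa_i\pmod p$. The greedy step is
$$\Delta_i=-\min(\kappa_i,m_i),\qquad k_i=\kappa_i+\Delta_i.$$
It has $j_i=0$ only if $e_i=0$ or $\kappa_i=2h$.

Put $u=\delta T/((1+T)\nu)$, so $u_0=1$. For two paths, the series $D=\sum(\Delta_i'-\Delta_i)\rho^i$ and $E=\sum(k_i'-k_i)\rho^i$ satisfy $uD=E$. Hence, if $D$ and $E$ are summed over $i<a$ only, then
\begin{equation}\label{eqn_diff}
uD-E\equiv(\kappa_a'-\kappa_a)\rho^a\pmod{\rho^{a+1}}.
\end{equation}
Conversely, consider a change $(D,E)$ of a prefix of length $a$, with $uD\equiv E\pmod{\rho^a}$. By induction on the sites, it yields a prefix as long as the inequalities $0\leq k_i\leq e_i\leq2h$ remain true.

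If $u=1$, then $\delta=1+T$. In the three lemmas we assume that $u\neq1$. Let $s$ be the valuation of $u-1$, and put $S=\rho^s$.

\begin{lemma}\label{lem_infl}
Suppose that two paths agree before $i$, that $\Delta_i'=\Delta_i+g$ with $g>0$, and that both are greedy strictly between $i$ and $i+s$. If $k_i'=k_i+g$, then $\kappa'=\kappa$ at those sites and $\kappa_{i+s}'\equiv\kappa_{i+s}+gu_s$. Otherwise, $\kappa_{i+s}'-\kappa_{i+s}-gu_s\equiv0$ or $1$.
\end{lemma}
{\bf Proof. }In (\ref{eqn_diff}), write $uD-E=(u-1)D+(D-E)$. The first term is $gu_s\rho^{i+s}$ modulo $\rho^{i+s+1}$. At a greedy site, $D-E$ has coefficient $\kappa-\kappa'$. In the first case, $D=E$ by induction. In the second case, $D-E$ has coefficient $p$ at $i$, and coefficients of absolute value at most $p-1$ afterwards. So its carry into $i+s$ is an integer in $(-1,1]$.\done

\begin{lemma}\label{lem_us}
We have $u_s=1$.
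\end{lemma}
{\bf Proof. }On the greedy continuation of an optimal prefix, $\kappa_i=0$ at every site that is not full.

1) Suppose that some optimal prefix has a line that is not extreme. Choose $i$ on this line with $e_{i+s}\leq h$. Take $k_i=\Delta_i=1$ and continue greedily. Then $\kappa_{i+s}=u_s$ and $m_{i+s}\geq h-2\geq2$. The gain there is at most 1, so $u_s=1$.

2) Suppose that all lines of all optimal prefixes are extreme. Call a site {\em empty} if $e_i=0$ on the greedy continuation of a fixed optimal prefix. Consider continuations that are greedy except for positive steps $\Delta_i$ of total size $b\in\{1,2\}$. Their gains total at most $b$, so $m_i\geq2h-4$ at empty sites. A gain at an empty site therefore equals $\kappa_i$ and leaves its line non-extreme. Hence it cannot bring the sum down to 0, and $\kappa_i<b$.

Let $i$ be full. If $i+s$ is empty, then two consecutive options among $\Delta_i=0,1,2$ have values of $k_i$ that differ by 1. If $i+s$ is full, take $\Delta_i=1$. Then $e_{i+t}=1$ and $\kappa_{i+t}=0$, so we may compare $k_{i+t}=0$ with $k_{i+t}=1$, and $i+t+s$ is empty. In both cases, Lemma \ref{lem_infl} gives two values of $\kappa$ at an empty site that differ by $u_s$. The first value is 0 and the second is at most 1. So $u_s=1$.\done

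\begin{lemma}\label{lem_exact}
We have $u(1-S)=1$, that is, $\delta=(1+T)/(1+TS)$.
\end{lemma}
{\bf Proof. }Suppose that $\theta=u(1-S)-1$ is nonzero, with valuation $R>s$. Put $\eta=4^{-h-1}$ and $\psi(e)=|e-h|+\eta4^{h-|e-h|}$. For a prefix of length $N$, define
$$X=\sum_{i<N}\Delta_i+\sum_{N\leq i<N+t}\psi(e_i).$$
This takes values in a discrete set that is bounded below. Fix a prefix minimizing $X$, and count $X$ from there, so that $X\geq0$ on every continuation.

We can evaluate $X$ on any integer sequence $\Delta$, defining the $e_i$ by $e_{i+t}=2h-e_i+\Delta_i$. Since $\psi(2h-e)=\psi(e)$ and $|\psi(e+1)-\psi(e)|<1$, the value is strictly increasing in each $\Delta_i$. So the greedy continuation $P_0$ has all $\Delta_i=0$, and $\kappa_i=0$ at its non-full sites. The sequence
$$\mathcal{R}=(1+T)(1-S)\rho^i$$
changes only $e_{i+t}$, by $+1$, and $e_{i+s+t}$, by $-1$. Hence it has $X=0$ beyond $i+s+t$. Therefore a continuation whose steps are all at most those of $\mathcal{R}$ must have exactly the steps of $\mathcal{R}$.

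1) {\em No line of $P_0$ is extreme.} Choose $i$ with $e_i\geq h$. Let $P$ take $k_i=\Delta_i=1$ and be greedy afterwards. By Lemma \ref{lem_infl}, $\kappa_{i+s}=1$. Since $m_{i+s}\geq1$, we get $\Delta_{i+s}=-1$, and then $m_{i+s+t}\geq2$. If $\kappa_{i+s+t}\neq0$, then the steps of $P$ are at most those of $\mathcal{R}$, strictly so at $i+t$. Hence $\kappa_{i+s+t}=0$.

Suppose that $\kappa_{i+t}=2h$. Then $s<t$, and the greedy step at $i+t$ is $-m$, where $m=m_{i+t}\in[h-1,2h-2]$. Take instead $k_{i+t}=0$, so that $\Delta_{i+t}=1$, and continue greedily. By Lemma \ref{lem_infl}, $\kappa_{i+s+t}\in\{m+1,m+2\}$. So $\Delta_{i+s+t}\leq-2$, and the steps are again below those of $\mathcal{R}$, which is impossible.

Thus the greedy step at $i+t$ has $j_{i+t}\geq1$. Raise $k_{i+t}$ and $\Delta_{i+t}$ by 1, and continue greedily. Now $\kappa_{i+s+t}=1$, and the steps are at most those of $\mathcal{R}$, hence equal to them. No site except possibly $i+t$ is full, so $k$ has changed by exactly $(1+T)\rho^i$. This gives $u(1+T)(1-S)=1+T$, contrary to $\theta\neq0$.

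2) {\em Some line $\ell$ of $P_0$ is extreme.} Call a site {\em high} if $e_i>h$ and {\em low} if $e_i<h$. Call $\mu=\min(e,2h-e)$ the {\em depth} of a line with window entry $e$. Consider a step that changes the depth from $\mu$ to $\mu'$.
\begin{itemize}
\item From a high site to an entry at most $h$, it changes $X$ by $\eta(4^{\mu'}-4^\mu)$.
\item From a low site to an entry at least $h$, it changes $X$ by $2\Delta_i+\eta(4^{\mu'}-4^\mu)$.
\end{itemize}
A gain at a site with $e_i\leq h$ lowers $X$ by at least $3\cdot4^{h-1}\eta\geq768\eta$. Hence
\begin{equation}\label{eqn_pin}
\kappa_i=0\quad\mbox{whenever }e_i\leq h\mbox{ and }X<768\eta.
\end{equation}

Let $b\in\ell$ be full. The path that takes $\Delta_b=1$ and is otherwise greedy has $X\leq3\eta$. By Lemma \ref{lem_infl}, $\kappa_{b+s}\neq0$ on this path or on $P_0$. A gain at a site with $e\leq2h-2$ would lower $X$ by at least $12\eta$. So on the path in question $e_{b+s}\geq2h-1$, and earlier gains affect only lines of depth 1. Consequently, on $P_0$ the site $b+s$ is high, and the line $\ell+s$ has depth at most 1.

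Choose a large $i\in\ell$ such that $a=i+R$ has $e_a\leq h$ on $P_0$. Let $P$ be greedy except at two high sites. These are $i$ and $i+s$ if $i$ is high, and $i-t$ and $i+s+t$ if $i$ is low. At each of them, choose the least positive next entry that is available with $j\geq1$. At most $m+1$ residues are excluded at a site with $2h-e=m$, so the depth rises by at most 2.

Along $P$, the lines $\ell$ and $\ell+s$ thus keep depth at most $4<h$, and $X\leq2\cdot4^4\eta$. By (\ref{eqn_pin}) and induction, all sites with $e\leq h$ have $k=\kappa=\Delta=0$, and high and low sites keep their types. In particular, on $P$ we have
$$j_i\geq1,\qquad j_{i+s+t}\geq1,\qquad e_a\leq h,\qquad\kappa_a=0.$$
We now modify $P$ below $a$ so that $\kappa_a=\theta_R$, while $e_a\leq h$ and $X\leq2\cdot4^4\eta$ still hold. This will contradict (\ref{eqn_pin}).

If $i$ is low, or if $R>s+t$, apply the change $D=\mathcal{R}$, $E=(1+T)\rho^i$, truncated below $a$. It lowers $j_i$ and $j_{i+s+t}$ by 1 and alters no other $j$, so it is allowed. The omitted terms lie beyond $a$, because $i+t$ and $i+s+t$ are high when $i$ is low. Since $uD-E=(1+T)\theta\rho^i$ before truncation, (\ref{eqn_diff}) gives $\kappa_a=\theta_R$. The changes of $\Delta$ at low sites cancel, and the two depths stay at most 4.

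If $i$ is high and $R\leq s+t$, apply $D=(1-S)\rho^i$, $E=\rho^i$. This lowers $j_i$ by 1 and moves the later entries of $\ell$ one step towards $h$. The change at $i+s$ is allowed, since $j_{i+s}\geq1$ and $e_{i+s+t}\geq1$ on $P$. Some other high site of $\ell$ below $a$ may get $j=-1$. At the first such site, we lower both $k$ and $\Delta$ by 1, which cancels the displacement of $\ell$. This correction changes $uD-E$ only at valuation at least $i+2t+s>a$. So again $\kappa_a=\theta_R$. No step at a low site has changed, and the two depths stay at most 4.\done

The results of this section combine as follows.

\begin{theorem}\label{thm_crit}
If $\delta$ is critical, then $\delta=1+\rho^t$ for some $t\geq0$.
\end{theorem}
{\bf Proof. }By Lemmas \ref{lem_first}, \ref{lem_two} and \ref{lem_minus}, either $\delta=2$ or $\delta_0=1$. In the second case, Lemmas \ref{lem_nu}--\ref{lem_exact} show that $\delta$ or $1/\delta$ is $1+T$ or $(1+T)/(1+TS)$. Lemma \ref{lem_cong} excludes all of these possibilities except $\delta=1+T$.\done

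\section{The Main Result}\label{sec_main}

In the next two subsections, $(n,d)$ runs through a sequence in which $d$ is admissible and the least prime factor of $n$ tends to infinity. We pass to subsequences freely.

\subsection{From $\F_q$ to $\cO$}

Take $B$ from Theorem \ref{thm_rel}, and put $A=Bd$. For large $n$ we have $A\not\equiv0$. Otherwise, $j=\gcd(B,q-1)$ would violate (\ref{eqn_adm}) by Lemma \ref{lem_gcd}. We may assume that
$$A=\sum_u\pm p^{a_u},\qquad B=\sum_v\pm p^{b_v},$$
with signs and numbers of terms that do not depend on $n$.

Map the free abelian group on symbols $\tau,\alpha_u,\beta_v$ to $\Z/n$, by sending them to $1,a_u,b_v$. After a diagonal argument, each element is killed either for all large $n$ or for only finitely many $n$. Let $\Gamma$ be the quotient by the elements of the first kind. For large $n$, we obtain maps $\pi_n:\Gamma\rightarrow\Z/n$ that are eventually injective on any given finite set. The hypothesis on $n$ shows that $\Gamma$ is torsion-free, and $\tau\neq0$ in $\Gamma$.

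Let $M=3K_0$. Choose a homomorphism $\phi:\Gamma\rightarrow\Z$ that is injective on the words of length at most $10M^2$, with $r=\phi(\tau)>0$. Let $\rho^r=p$, and put
$$\bA=\sum_u\pm\rho^{\phi(\alpha_u)},\qquad\bB=\sum_v\pm\rho^{\phi(\beta_v)}.$$

\begin{lemma}\label{lem_lift}
We have $\bA\bB\neq0$. If $\bA=\bB(\rho^x+\rho^y)$ for some integers $x,y$, then for large $n$ there are $a,b$ with $B(d-p^a-p^b)\equiv0\pmod{q-1}$.
\end{lemma}
{\bf Proof. }Consider a minimal vanishing sum of at most $M$ terms $\pm\rho^i$. Its exponents are congruent modulo $r$. Consecutive exponents differ by at most $Mr$, since a larger gap would split the sum. So any two exponents differ by $cr$ with $|c|\leq M^2$.

If the exponents are the values $\phi(\gamma)$ of words of length at most $2M^2+5$, then these words differ by the same multiples $c\tau$. Hence the corresponding sum of terms $\pm p^{\pi_n(\gamma)}$ vanishes modulo $q-1$. Every vanishing sum splits into minimal ones, and so $\bA,\bB\neq0$.

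Now split $\bA-\bB\rho^x-\bB\rho^y$ into minimal vanishing sums. As $\bA\neq0$, one of them joins a term of $\bA$ to a term of, say, $\bB\rho^x$. As $\bB\rho^y\neq0$, one of them joins a term of $\bB\rho^y$ to a term of $\bA$ or $\bB\rho^x$. So $x$ and $y$ are values of $\phi$ on words of length at most $2M^2+4$, and the previous paragraph applies.\done

For a periodic function $f:\Z\rightarrow\Z$, let $\langle f\rangle$ be the mean over $i$ of $\{\sum_{s\geq1}f(i-sr)p^{-s}\}^*$. Let $\rho$ act on functions by $(\rho f)(i)=f(i-1)$. The mean $\langle f\rangle$ is unchanged if $f$ is shifted, or if a function $(\rho^r-p)f'$ with $f'$ periodic and integer-valued is added to $f$.

\begin{lemma}\label{lem_per}
For every periodic $z:\Z\rightarrow\Z$ and every integer $x$,
$$\langle\bB z+x\rangle+\langle-\bA z-2x\rangle\geq1/2.$$
\end{lemma}
{\bf Proof. }Let $F\subset\Gamma$ be a large box, and order $\Z/n$ at random. For $i\in\Z/n$, let $\gamma(i)\in F$ be the element for which $i-\pi_n(\gamma(i))$ comes first in $i-\pi_n(F)$. Put $\varphi(i)=\phi(\gamma(i))+\vartheta$, where $\vartheta$ is uniform modulo the period of $z$. For fixed $\gamma\in\Gamma$ and large $n$, the identity
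$$\varphi(i-\pi_n(\gamma))=\varphi(i)-\phi(\gamma)$$
fails with probability at most $|F\triangle(F+\gamma)|/|F|$. Let
$$z_n=\sum_iz(\varphi(i))p^i,\qquad j=Bz_n+x\sum_ip^i.$$
Since $d\equiv2\pmod{p-1}$, we have $-jd\equiv-Az_n-2x\sum_ip^i$. Take expectations in (\ref{eqn_W}), using (\ref{eqn_Wf}). Let first $n$ and then $F$ grow. Each fixed number of terms of the series in (\ref{eqn_Wf}) agrees with the periodic model with probability tending to 1, and the tails are uniformly small. The claim follows from the upper semicontinuity of $\{\cdot\}^*$.\done

Multiplying $\bA$ and $\bB$ separately by powers of $\rho$ does not affect Lemma \ref{lem_per}. So for the next lemma we normalize them to be elements of $\Z[\rho]$ that are units of $\cO$.

\begin{lemma}\label{lem_crit}
The unit $\delta=\bA/\bB$ is critical.
\end{lemma}
{\bf Proof. }Let $0\leq x<p-1$ and $\delta j+k=x(\delta-2)\omega$. Then $j=\bB z+x\omega$ and $k=-\bA z-2x\omega$ for some $z\in\cO$. Repeat the first $N$ digits of $z$ periodically, and let $f=\bB z+x$ be the resulting periodic function. For $0\leq i<N$, the number $\sum_{s\geq1}f(i-sr)p^{-s}$ is congruent modulo 1 to
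$$\sum_{1\leq s\leq i/r}j_{i-sr}p^{-s}+O(p^{-i/r}),$$
where the implied constant depends only on $\bA$ and $\bB$.

Let $N_1$ be large in terms of this constant. Suppose that $j$ and $k$ have nonzero digits at the sites $N_0-r,\ldots,N_0-1$, where $N_0\geq N_1+r$. For $i\geq N_0$, the displayed number is then positive, so it bounds its own value under $\{\cdot\}^*$. Summing over $i$ gives
$$N\langle f\rangle\leq\frac1{p-1}\sum_{i<N}j_i+O(N_0),$$
and likewise for $k$. By Lemma \ref{lem_per}, the excess of $(j,k)$ is at least $-O(N_0)$ at every length.

For (H1), take $x=0$ and prescribe the first $N_1+r$ digits of $j$ so that the last $r$ digits of both $j$ and $k$ are nonzero. This is possible, since only two choices are forbidden at each site. For (H2), subtract elements of $\Z[\rho]$ from $j$ and $k$ to reach the equation above. This changes only finitely many digits.\done

\subsection{Back to $\F_q$}

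\begin{lemma}\label{lem_twist}
If $n$ is large and $B(d-p^a-p^b)\equiv0$, then $d\equiv p^a+p^b\pmod{q-1}$.
\end{lemma}
{\bf Proof. }We may assume that $a=0$. Let $\kappa=d-1-p^b$ have additive order $e>1$ modulo $q-1$. By Lemma \ref{lem_gcd}, $l=\lceil\log_pe\rceil$ is $o(n)$.

Let $\lambda$ be a random nonzero multiple of $\kappa$. For each $i$, the number $p^i\lambda/(q-1)$ is uniform on the nonzero points of $\frac1e\Z/\Z$. So a given digit of $\lambda$ lies outside $[2,p-3]$ with probability $2\lfloor2e/p\rfloor/(e-1)\leq24/55$. Call $i$ {\em good} if the digits at $i$ and $i+b$ both lie in $[2,p-3]$. Some $\lambda$ has $g\geq n/8$ good positions. Negation preserves the good positions, so we may assume that $\wt(\lambda)\leq hn$.

Let $j^*$ be the sum of $p^i$ over the good $i$. Then $\wt(\lambda-(1+p^b)j^*)=\wt(\lambda)-2g$. Fix a good $i$, and choose $0\leq x<e$ such that $j=j^*-xp^{i-l}$ satisfies $-\kappa j\equiv\lambda$. Then $\wt(j)\leq g+pl$, and $j\not\equiv0$ because $g>pl$. Moreover,
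$$-jd\equiv\lambda-(1+p^b)j^*+(1+p^b)xp^{i-l}.$$
Hence $\wt(j)+\wt(-jd)\leq hn-g+3pl<hn$, contrary to (\ref{eqn_adm}).\done

\subsection{The Classification}

\begin{theorem}\label{thm_main}
For every prime $p\geq11$, there is a constant $L(p)\geq2$ with the following property. Suppose that $n$ has no prime factor at most $L(p)$. Then, for every positive integer $d$, the following are equivalent.

1) $x^d$ is planar over $\F_{p^n}$.

2) $Tr(ax^d)$ is bent over $\F_{p^n}$ for some $a\in\F_{p^n}^*$.

3) $d$ is admissible.

4) $d\equiv p^a+p^b\pmod{p^n-1}$ for some $a,b\geq0$.
\end{theorem}
{\bf Proof. }Since $n$ is odd, 4) implies 1) by \cite{CM97}, and 1) is equivalent to 2) by Proposition \ref{prop_bent}. By Proposition \ref{prop_adm}, 1) implies 3). For $n=1$, it is clear that 3) implies 4).

If no constant $L(p)$ makes 3) imply 4), then there is a sequence of admissible exponents violating 4), in which the least prime factor of $n$ tends to infinity. By Lemma \ref{lem_crit} and Theorem \ref{thm_crit}, after passing to a subsequence, we have $\bA=\bB(\rho^x+\rho^y)$ for some $x,y$. By Lemmas \ref{lem_lift} and \ref{lem_twist}, the exponents of this subsequence satisfy 4) for large $n$. This is a contradiction.\done

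\section{Concluding Remarks}\label{sec_con}

We have shown that, for $p\geq11$ and all $n$ without small prime factors, every planar monomial and every monomial bent function over $\F_{p^n}$ is quadratic. So the Coulter-Matthews functions have no monomial analogue over these fields.

The full conjecture remains open, and our argument stops at three points. First, the constant $L(p)$ comes from a subsequence argument and is not explicit. Second, if $n$ has a small prime factor, then $\Gamma$ may have torsion and the digits can no longer be chosen one at a time. Third, Section \ref{sec_crit} uses $h\geq5$. For $p=3$ its conclusion must fail, because of the Coulter-Matthews units $(1+\rho^t)/2$. Determining the critical units for $p=3,5,7$ is the natural next step.

\end{document}
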